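\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kq}{\mathcal Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ev}{ev}

\title[Very ampleness on stable log surfaces]{A short proof that \texorpdfstring{$5I(K_X+\Delta)$}{5I(K+Delta)} is very ample on stable log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu and Rollenske have shown that $mI(K_X+\Delta)$ is very ample for $m\geq5$ on every complex stable log surface $(X,\Delta)$ with reduced boundary and global Cartier index $I$. We give a short proof, by restriction to the base scheme of the sections that vanish on a given subscheme of length two.

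The proof uses no Reider-type theorem, no base-point-freeness theorem and no classification of surfaces of volume one. It also applies to boundaries with rational coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By Bombieri's theorem \cite{Bom73}, the canonical model of a surface of general type is embedded by $|mK|$ for $m\geq5$. The limits of canonical models in the KSBA moduli space \cite{Kol23} are stable surfaces, which can be reducible and need not be Gorenstein. For these surfaces and their log versions, Liu and Rollenske first obtained the bound $m\geq 8$, after multiplying by the Cartier index \cite{LR14}. They have recently shown that the classical bound holds \cite{LR26}.

\begin{thm}[Liu--Rollenske]\label{thm: main}
Let $(X,\Delta)$ be a complex stable log surface with reduced boundary, and let $I$ be its global Cartier index. For all integers $m\geq5$, the divisor $mI(K_X+\Delta)$ is very ample.
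\end{thm}

The proof in \cite{LR26} removes the boundary by a doubling construction and then treats $I\geq2$ and $I=1$ separately. It draws on Reider-type theorems of Kawachi and Ma\c{s}ek and on the freeness theorem and genus estimates of \cite{LR14}. For $I=1$ it also needs a determination of the surfaces whose tricanonical system has base points, which rests on the classification in volume one by Franciosi, Pardini and Rollenske. We use none of these results. Our tools are the vanishing theorems of Fujino and Mumford, the curve embedding theorem of \cite{CFHR}, and standard surface theory. The result of \cite{LR26} on tricanonical base points is not reproved here.

Put $L=I(K_X+\Delta)$, let $\xi\subset X$ have length two, and consider the curves in $|(m-2)L|$ that contain $\xi$. The method of \cite{CF96,CFHR}, followed in \cite{LR14,LR26}, restricts to one such curve and bounds the genus of its subcurves. This is hard if the curve is non-reduced or meets bad singularities. We restrict instead to the intersection $Z$ of \emph{all} these curves. A single dimension count shows that the sections of $mL|_Z$ lift to $X$ and that $H^1(Z,2L|_Z)=0$ (Theorem~\ref{thm: base}). The vanishing gives $p_a(B)\leq 2L\cdot B+1$ for every curve $B\subset Z$, whatever the singularities. This suffices for the curve embedding theorem, except when equality holds and $L\cdot B\leq2$, and that case does not occur (Proposition~\ref{prop: small}). The count fails only for Gorenstein surfaces of volume one. There a tricanonical curve has degree three, and Proposition~\ref{prop: small} is enough.

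\subsection*{Sources of the ideas}
The mechanism of Theorem~\ref{thm: base} is that of Green's duality and vanishing theorems in Koszul cohomology, which he applied to canonical rings \cite[Sections~2, 3.a and~4.c]{Gre84}. We prove directly the version we need, for linear systems with base points on reducible surfaces. A genus bound from the vanishing of $H^1(B,2K_X|_B)$ appears in \cite[Section~4.2]{LR26} for double bicanonical curves in volume one. The argument for Lemma~\ref{lem: centres} is taken from \cite[Section~6]{LR26}. The divisor $\hat B$ in Section~\ref{sec: small} is the hat transform of \cite{CFHR}.

\subsection*{AI use disclosure}
This note was written by the AI model Claude.

\section{Preliminaries}
\subsection{Stable log surfaces}
Our general reference is \cite{Kol13}. Throughout, $X$ is a connected reduced complex projective surface which is $S_2$ and at worst nodal in codimension one. The divisor $\Delta$ is reduced and has no component in the non-normal locus, the pair $(X,\Delta)$ is semi-log-canonical (slc), and $K_X+\Delta$ is ample. The index $I$ is the least positive integer for which $L=I(K_X+\Delta)$ is Cartier. If $I=1$, $\Delta=0$ and $K_X^2=1$, we speak of a \emph{Gorenstein surface of volume one}. Being connected and $S_2$, the surface $X$ is connected in codimension one.

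We write $\mathcal F(t)=\mathcal F\otimes\ko_X(tL)$, and also write $L$ for its pullbacks. A \emph{curve} is a non-empty closed subscheme of $X$ of pure dimension one without embedded points. The \emph{degree} of a subscheme $B$ of dimension at most one is $L\cdot B$, the coefficient of $t$ in $\chi(\ko_B(t))$.

\subsection{Normalisation and gluing}\label{sec: gluing}
Let $\pi\colon\bar X\to X$ be the normalisation. The conductor ideal defines reduced curves $D\subset X$ and $\bar D\subset\bar X$, possibly empty, and $\pi^*(K_X+\Delta)=K_{\bar X}+\bar D+\bar\Delta$, with $\bar\Delta$ the strict transform of $\Delta$. The normalisation $\bar D^\nu$ carries an involution $\tau$ exchanging the two branches over a general point of $D$.

A local function on $\bar X$ descends to $X$ exactly when its restriction to $\bar D^\nu$ is $\tau$-invariant: this is clear in codimension one, and $X$ is $S_2$. Therefore
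\[
 \kq=\pi_*\ko_{\bar X}/\ko_X
\]
embeds in the direct image of $\ko_{\bar D^\nu}$, and $H^0(\kq(-t))=0$ for $t\geq1$. By Mumford's theorem \cite{Mum67}, the inverse of an ample line bundle on a normal complex projective surface has no $H^1$. It follows that
\begin{equation}\label{eq: Kodaira}
 H^1(\ko_X(-t))=0\qquad\text{for }t\geq1.
\end{equation}

\subsection{slc centres and vanishing}\label{sec: centres}
An \emph{slc centre} is the image of a log canonical centre of $(\bar X,\bar D+\bar\Delta)$. Thus it is a component of $D\cup\Delta$ or a point, and we let $\Sigma$ be the finite set of these points.

Over $X\setminus\Sigma$ the pair $(\bar X,\bar D+\bar\Delta)$ is plt. Near a point of its boundary it is therefore a quotient of $(\mathbb A^2,\{x=0\})$ by a cyclic group, whose order is the local index of the pair \cite[Section~3.3]{Kol13}. Together with Section~\ref{sec: gluing} this gives the following facts over $X\setminus\Sigma$.
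\begin{enumerate}
 \item[(a)] The curve $\bar D+\bar\Delta$ is smooth and $D=\bar D/\tau$. Hence $D\cup\Delta$ is smooth, and $\kq=\pi_*\ko_{\bar D}/\ko_D$ is a line bundle on $D$.
 \item[(b)] If $I=1$, then $\bar X$ is smooth along $\bar D+\bar\Delta$. Elsewhere it is Gorenstein and klt, so it has at most rational double points.
\end{enumerate}

Let $W$ be a reduced union of slc centres and irreducible components of $X$. Suppose that $t\geq2$, or that $t=1$ and $I\geq2$, so that $tL-(K_X+\Delta)$ is ample. By \cite[Theorems~1.7 and~1.11]{Fuj14}, the sheaves $\ko_X(t)$ and $\ki_W(t)$ have no higher cohomology. Thus, for $i>0$,
\begin{equation}\label{eq: Fujino}
 H^i(\ko_X(t))=H^i(\ki_W(t))=H^i(\ko_W(t))=0,
\end{equation}
and every section of $\ko_W(t)$ lifts to $X$.

\begin{lem}\label{lem: centres}
For $t\geq2$, no slc centre lies in the base locus of $|tL|$.
\end{lem}
\begin{proof}
By the lifting property, $|tL|$ has no base point in $\Sigma$. A centre $\Gamma$ which avoids $\Sigma$ is a smooth curve by (a), say of genus $g$. Adjunction gives $(K_X+\Delta)\cdot\Gamma\geq2g-2$; for $\Gamma\subset D$, apply it on $\bar D$ and use the Hurwitz formula. Hence $tL\cdot\Gamma\geq\max\{2,4g-4\}\geq g$. So $\ko_\Gamma(t)$ has a nonzero section, and it lifts to $X$.
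\end{proof}

\subsection{Riemann--Roch and duality}\label{sec: RR}
Let $Y\neq\emptyset$ be a union of irreducible components of $X$, and let $Y'$ be the union of the others. Let $\partial Y$ be the reduced union of the curves in $Y\cap Y'$ and of the components of $\Delta$ in $Y$. We put
\[
 n=\text{number of components of }Y,\qquad a=(L|_Y)^2\geq n,\qquad b=L\cdot\partial Y.
\]
Note that $b=0$ only if $Y=X$ and $\Delta=0$.

Let $\bar Y$ be the normalisation of $Y$ and $\bar D_Y\subset\bar Y$ the conductor divisor of $\bar Y\to Y$. The rest of $\bar D+\bar\Delta$ on $\bar Y$ maps birationally onto $\partial Y$, so
\begin{equation}\label{eq: LK}
 L\cdot(K_{\bar Y}+\bar D_Y)=a/I-b.
\end{equation}
In particular $a/I-b$ is an integer. The Hilbert polynomial of $\pi_*\ko_{\bar Y}/\ko_Y$ has linear coefficient $\frac12L\cdot\bar D_Y$, so Riemann--Roch on $\bar Y$ yields
\begin{equation}\label{eq: RR}
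 \chi(\ko_Y(t))=\tfrac12at^2-\tfrac12(a/I-b)t+\chi(\ko_Y).
\end{equation}
Setting $t=1$, we see that
\begin{equation}\label{eq: even}
 a-a/I+b\quad\text{is an even integer.}
\end{equation}

For a coherent sheaf $\mathcal F$ on $X$, the space $H^2(\mathcal F)$ is dual to $\Hom(\mathcal F,\omega_X)$. The \emph{support} of a nonzero map $\varphi\colon\mathcal F\to\omega_X$ is the union $Y$ of the components at whose generic point $\varphi$ is nonzero. Since $\omega_X$ is torsion-free, $Y$ is non-empty and $\varphi$ takes values in $\omega_Y=\mathcal{H}om(\ko_Y,\omega_X)\subset\omega_X$.

\subsection{Very ampleness and curves}
A line bundle is very ample if its sections \emph{separate} every subscheme $\xi$ of length two, that is, surject onto the sections over $\xi$. The curve embedding theorem \cite[Theorem~1.1]{CFHR} says that a line bundle $H$ on a curve $C$ is very ample if $\deg H|_B\geq2p_a(B)+1$ for all curves $B\subset C$, where $p_a(B)=1-\chi(\ko_B)$. We use it in the following form.

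\begin{lem}\label{lem: CFHR}
Let $Z\subset X$ be a closed subscheme of dimension at most one. Assume that every curve $B\subset Z$ satisfies
\begin{equation}\label{eq: criterion}
 (m-4)\,L\cdot B+2\chi(\ko_B(2))\geq3.
\end{equation}
Then $H^0(\ko_Z(m))$ separates every subscheme $\xi\subset Z$ of length two.
\end{lem}
\begin{proof}
Let $\mathcal T\subset\ko_Z$ be the largest ideal of finite length. It defines a subscheme $C$ which is a curve or empty. The left-hand side of \eqref{eq: criterion} equals $mL\cdot B-2p_a(B)+2$, so $\ko_C(m)$ is very ample and its sections surject onto $H^0(\ko_{\xi\cap C}(m))$. They lift to $Z$ because $H^1(\mathcal T(m))=0$. The sections of $\mathcal T(m)$ surject onto the kernel of $\ko_\xi(m)\to\ko_{\xi\cap C}(m)$.
\end{proof}

\section{Base schemes of large linear systems}
The main step of the proof is the following statement.

\begin{thm}\label{thm: base}
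Assume that $(X,\Delta)$ is not a Gorenstein surface of volume one. Let $k\geq3$, let $V\subset H^0(\ko_X(k))$ be a subspace of codimension at most two, and let $Z$ be its base scheme. Then
\begin{enumerate}
 \item[(i)] $\dim Z\leq1$;
 \item[(ii)] $H^1(\ko_Z(2))=0$;
 \item[(iii)] every section of $\ko_Z(k+2)$ lifts to $X$.
\end{enumerate}
\end{thm}

If (ii) or (iii) fails, duality will produce a map of large rank from $V$ to $H^0(\omega_Y(k-2))$ for some $Y$. The first lemma shows that the target is too small for this.

\begin{lem}\label{lem: count}
Under the assumptions of Theorem~\ref{thm: base}, let $Y$ be a union of $n\geq1$ components of $X$ and put
\[
 N=h^0(\ko_Y(k))-h^0(\omega_Y(k-2)).
\]
Then $N\geq4$. Moreover $N\geq n+3$, unless $I=1$, $\Delta=0$, $k=3$, $Y=X$ and $n=2$.
\end{lem}
\begin{proof}
\emph{The case $I\geq2$.} With $T=Y\cap Y'$ there is an exact sequence
\[
 0\to\ki_{Y'}\to\ko_Y\to\ko_T\to0,
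\]
where $\dim T\leq1$ and $L\cdot T\leq b$. Twisting by $L$ and using \eqref{eq: Fujino}, we get $H^1(\ko_T(1))=0$, so $\chi(\ko_T(1))\geq0$. Hence $\chi(\ko_T(2-k))\geq-(k-1)L\cdot T$.

The sheaf $\ki_{Y'}(2-k)$ has no $H^0$. It has no $H^1$ either, by \eqref{eq: Kodaira} and $H^0(\ko_{Y'}(2-k))=0$. Therefore
\begin{align*}
 h^0(\omega_Y(k-2))=h^2(\ko_Y(2-k))&\leq h^2(\ki_{Y'}(2-k))=\chi(\ki_{Y'}(2-k))\\
 &\leq\chi(\ko_Y(2-k))+(k-1)L\cdot T.
\end{align*}
Since $h^0(\ko_Y(k))=\chi(\ko_Y(k))$, formula \eqref{eq: RR} gives
\[
 N\geq(k-1)\,(2a-a/I+b-L\cdot T).
\]
The second factor is an integer greater than $a$. So $N\geq2(n+1)\geq n+3$.

\emph{The case $I=1$.} Here $\omega_Y\subset\omega_X\subset\omega_X(\Delta)=\ko_X(1)$. Thus a section of $\omega_Y(k-2)$ is a section of $\ko_X(k-1)$ which vanishes on $Y'$ and on $\Delta$. It is determined by its restriction to $Y$, and this restriction vanishes on $\partial Y$. By \eqref{eq: Fujino} and \eqref{eq: RR},
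\[
 N\geq h^0(\ko_Y(k))-h^0(\ko_Y(k-1))=(k-1)a+b/2.
\]
If $b>0$, then $b\geq2$ by \eqref{eq: even}, and the inequality is strict by Lemma~\ref{lem: centres}. So $N\geq2a+2\geq n+3$.

If $b=0$, then $Y=X$ and $\Delta=0$, so $a\geq2$ by assumption. Now $N\geq(k-1)a\geq4$, and $(k-1)a\geq n+3$ unless $k=3$ and $a=n=2$.
\end{proof}

The second lemma takes the place of Green's vanishing theorem.

\begin{lem}\label{lem: rank two}
Let $K$ be the function field of an irreducible projective surface, and let $U\subset K^2$ be a finite-dimensional $\IC$-subspace which spans $K^2$ over $K$. Then $U\cap Ku=\IC u$ for general $u\in U$.
\end{lem}
\begin{proof}
On a normal projective model, $U$ generates a torsion-free sheaf of rank two. Outside a finite set this is a vector bundle generated by $U$, so a general $u\in U$ has only finitely many zeros there. If $f\in K$ and $fu\in U$, then $f$ is regular outside a finite set. By normality it is regular everywhere, hence constant.
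\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: base}]
For a union of components $Y$, let $V_Y$ be the image of $V$ in $H^0(\ko_Y(k))$. All sections of $\ko_Y(k)$ lift to $X$, so
\begin{equation}\label{eq: VY}
 \dim V_Y\geq h^0(\omega_Y(k-2))+N-2>h^0(\omega_Y(k-2)).
\end{equation}
In particular $V$ is nonzero on every component, which proves (i).

If (ii) fails, then $H^2(\ki_Z(2))\neq0$ by \eqref{eq: Fujino}. So there is a nonzero map $\varphi\colon\ki_Z(2)\to\omega_X$, with support $Y$ say. It sends $V\subset H^0(\ki_Z(k))$ to $H^0(\omega_Y(k-2))$, and a section in the kernel vanishes on $Y$. This contradicts \eqref{eq: VY}.

For (iii), consider the evaluation sequence
\[
 0\to\mathcal M\to V\otimes\ko_X\xrightarrow{\ \ev\ }\ki_Z(k)\to0.
\]
By \eqref{eq: Fujino}, $H^1(\ki_Z(k+2))$ injects into $H^2(\mathcal M(2))$, so it suffices to show that the latter vanishes. Otherwise there is a nonzero map $\psi\colon\mathcal M(2)\to\omega_X$. Let $Y=Y_1\cup\dots\cup Y_n$ be its support and fix a general $s\in V$. For $s'\in V$, the Koszul relation $s\otimes s'-s'\otimes s\in V\otimes H^0(\ko_X(k))$ is a section of $\mathcal M(k)$. We obtain a linear map
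\[
 w\colon V\to H^0(\omega_Y(k-2)),\qquad w(s')=\psi(s\otimes s'-s'\otimes s).
\]

We claim that $w(s')=0$ implies $s'|_{Y_i}\in\IC\, s|_{Y_i}$ for each $i$. Let $K$ be the function field of $Y_i$, and trivialise $L$ and $\omega_X$ at its generic point. There $\ev$ is a nonzero linear form on $V\otimes K$, and $\psi$ is a nonzero linear form on its kernel. Extend $\psi$ to a linear form $\theta$ on $V\otimes K$. Then
\[
 u=(\ev,\theta)\colon V\otimes K\to K^2
\]
is surjective, and $w(s')=\theta(s)\ev(s')-\theta(s')\ev(s)$ on $Y_i$. So $w(s')=0$ implies $u(s')\in Ku(s)$. Lemma~\ref{lem: rank two}, applied to $U=u(V)$, gives $u(s')\in\IC u(s)$, and the claim follows from the first coordinate.

By the claim, the image of $\ker w$ in $V_Y$ has dimension $r\leq n$. The rank of $w$ is at least $\dim V_Y-r$, so \eqref{eq: VY} gives $N\leq r+2\leq n+2$. By Lemma~\ref{lem: count}, we must have $I=1$, $\Delta=0$, $k=3$, $X=Y_1\cup Y_2$ and $r=2$.

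In this case some section equals $s$ on $Y_1$ and is zero on $Y_2$, so $s$ vanishes on the curve $F=\partial Y_1$. But $L\cdot F\geq2$ by \eqref{eq: even}, so \eqref{eq: Fujino} and Lemma~\ref{lem: centres} give
\[
 h^0(\ko_F(3))=h^0(\ko_F(2))+L\cdot F\geq3.
\]
All these sections lift to $X$, and $V$ has codimension at most two. So the general element $s$ of $V$ does not vanish on $F$, a contradiction.
\end{proof}

\section{Curves of small degree}\label{sec: small}
A curve $B$ with $H^1(\ko_B(2))=0$ satisfies \eqref{eq: criterion} for $m\geq5$ as soon as its degree is at least three. The next result covers the remaining degrees.

\begin{prop}\label{prop: small}
Let $B\subset X$ be a curve of degree $d\leq2$ with $H^1(\ko_B(2))=0$. Then $\chi(\ko_B(2))\geq1$.
\end{prop}
\begin{proof}
Suppose not. Then $H^0(\ko_B(2))=0$ and
\begin{equation}\label{eq: acyclic}
 \chi(\ko_B(t))=(t-2)d.
\end{equation}
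Every section of $\ko_X(2)$ vanishes on $B$. By Lemma~\ref{lem: centres}, $B$ avoids $\Sigma$ and contains no component of $D\cup\Delta$. Let $\bar B$ be its strict transform, an effective Weil divisor on $\bar X$ with $L\cdot\bar B=d$.

\emph{The case $I\geq2$.} By duality, \eqref{eq: Fujino} and \eqref{eq: acyclic},
\[
 \dim\Hom(\ki_B(1),\omega_X)=h^1(\ko_B(1))\geq d.
\]
Let $\varphi$ be any nonzero element of this space and $Y$ its support. On $\bar Y$, it defines a section of $K_{\bar Y}+\bar D_Y+\bar B|_{\bar Y}-L$ which is nonzero on every component. If $E\geq0$ is the divisor of this section, then \eqref{eq: LK} gives
\[
 2\geq d\geq L\cdot\bar B|_{\bar Y}=(a-a/I+b)+L\cdot E.
\]
The term in brackets is positive, and it is even by \eqref{eq: even}. Hence $d=2$, $\bar B\subset\bar Y$ and $E=0$.

Now choose a smooth point $x\in X\setminus B$ on a component of $X$ which contains a component of $B$. We have shown that no nonzero $\varphi$ vanishes at $x$. This is impossible in a space of dimension at least two.

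\emph{The case $I=1$.} We bound the genus of $B$ by adjunction, using (a) and (b) from Section~\ref{sec: centres}.

First compare $B$ with $\bar B$. The map $\ko_B\to\pi_*\ko_{\bar B}$ is injective. Its cokernel has finite length $\ell$ and is a quotient of $\kq$. By (a), the cokernel is therefore locally cyclic over $\ko_{B\cap D}$, so $\ell\leq\length(B\cap D)$. The conductor ideal has the same image in $\ko_B$ and in $\pi_*\ko_{\bar B}$, so
\[
 \ell+\length(B\cap D)=\length(\bar B\cap\bar D)=\bar D\cdot\bar B.
\]
Thus $2\ell\leq\bar D\cdot\bar B$.

Next let $g\colon S\to\bar X$ be the minimal resolution, which is crepant near $\bar B$ by (b). Let $\hat B$ be the divisorial part of the scheme $g^{-1}(\bar B)$. Then $g_*\ko_S(-\hat B)=\ki_{\bar B}$. The divisor $-\hat B$ is $g$-nef, being $g$-generated outside a finite set. By relative Kawamata--Viehweg vanishing, $R^1g_*\ko_S(-\hat B)$ and $R^1g_*\ko_S$ vanish near $\bar B$. Hence $\chi(\ko_{\hat B})=\chi(\ko_{\bar B})=\chi(\ko_B)+\ell$.

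Now \eqref{eq: acyclic} and adjunction on $S$ give
\[
 4d=-2\chi(\ko_B)=K_S\cdot\hat B+\hat B^2+2\ell
 \leq(K_{\bar X}+\bar D)\cdot\bar B+\hat B^2\leq d+\hat B^2.
\]
On each component of $S$ we have $L^2\geq1$, so the Hodge index theorem gives $\hat B^2\leq d^2$. It follows that $d\geq3$, a contradiction.
\end{proof}

\section{Proof of the main result}
To prove Theorem~\ref{thm: main}, fix $m\geq5$ and a subscheme $\xi\subset X$ of length two. We show that $|mL|$ separates $\xi$.

\subsection{The general case}
Assume that $(X,\Delta)$ is not a Gorenstein surface of volume one. Apply Theorem~\ref{thm: base} with $k=m-2$ and $V=H^0(\ki_\xi(k))$. The base scheme $Z$ contains $\xi$ and has dimension at most one.

For every curve $B\subset Z$, the space $H^1(\ko_B(2))$ is a quotient of $H^1(\ko_Z(2))=0$. So $\chi(\ko_B(2))\geq0$, and by Proposition~\ref{prop: small} this inequality is strict if $L\cdot B\leq2$. Hence \eqref{eq: criterion} holds. By Lemma~\ref{lem: CFHR} the sections of $\ko_Z(m)$ separate $\xi$, and by Theorem~\ref{thm: base}(iii) they lift to $X$.

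\subsection{Gorenstein surfaces of volume one}
Here $X$ is irreducible, $\omega_X=\ko_X(1)$ and
\[
 \chi(\ko_X(t))=\tfrac12t(t-1)+\chi(\ko_X).
\]
We have $h^0(\ko_X(2))\geq1$. Indeed, if $X$ has an slc centre, this follows from Lemma~\ref{lem: centres}. Otherwise $X$ is the canonical model of a surface of general type, and $\chi(\ko_X)>0$ \cite[Section~VII.1]{BHPV}.

Thus $h^0(\ko_X(3))=h^0(\ko_X(2))+2\geq3$, and $\xi$ lies on a curve $C\in|3K_X|$. The sections of $\ko_C(m)$ lift to $X$ because $H^1(\ko_X(m-3))=0$. It remains to check \eqref{eq: criterion} for all curves $B\subset C$. The curve $C$ has degree three and $\omega_C=\ko_C(4)$. Hence $\chi(\ko_C(2))=0$, and \eqref{eq: criterion} holds for $B=C$. For $B\neq C$ we show that $\chi(\ko_B(2))\geq1$.

Suppose first that $L\cdot B=1$. By Proposition~\ref{prop: small} we may assume that $H^1(\ko_B(2))\neq0$. Then $H^2(\ki_B(2))\neq0$, so there is a nonzero, hence injective, map $\ki_B(2)\to\ko_X(1)$. The Hilbert polynomial of its cokernel is
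\[
 \chi(\ko_X(t+1))-\chi(\ko_X(t+2))+\chi(\ko_B(t+2))=\chi(\ko_B(2))-1.
\]
This constant is a length, so $\chi(\ko_B(2))\geq1$.

Suppose now that $L\cdot B=2$. The ideal $\mathcal A=\mathcal{H}om(\ko_B,\ko_C)\subset\ko_C$ satisfies $\mathcal A(4)\cong\omega_B$ and defines the residual curve $B'\subset C$, of degree one. Serre duality on $B$ gives
\[
 \chi(\ko_B(2))=-\chi(\mathcal A(2))=\chi(\ko_{B'}(2))-\chi(\ko_C(2))=\chi(\ko_{B'}(2))\geq1.
\]
By Lemma~\ref{lem: CFHR}, this completes the proof of Theorem~\ref{thm: main}.\qed

\section{A remark on fractional boundaries}
For boundaries that need not be reduced, Fujino proved that $12I(K_X+\Delta)$ is very ample, and that $9I(K_X+\Delta)$ is very ample if $I\geq2$ \cite[Corollary~1.4]{Fuj17}. The argument above gives the classical bound in this setting too.

\begin{prop}
Theorem~\ref{thm: main} holds when $\Delta$ has rational coefficients in $[0,1]$, with $I$ the least positive integer such that $I(K_X+\Delta)$ is an integral Cartier divisor.
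\end{prop}
\begin{proof}
We may assume that $\Delta$ is not reduced, so $I\geq2$. Two changes are needed. In Section~\ref{sec: centres} and in the first paragraph of the proof of Proposition~\ref{prop: small}, the relevant curves are $D\cup\lfloor\Delta\rfloor$ and $\bar D+\lfloor\bar\Delta\rfloor$. The latter is still smooth over $X\setminus\Sigma$, because the pair is plt there. In the definition of $b$, the components of $\Delta$ are counted with their coefficients.

Then \eqref{eq: Kodaira}--\eqref{eq: even}, Lemma~\ref{lem: centres} and the inequality $L\cdot(Y\cap Y')\leq b$ remain valid. The proofs for $I\geq2$ use the boundary in no other way.
\end{proof}

\end{document}
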